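\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\HM}{H_{\mathcal{M}}}
\newcommand{\HD}{H_{\mathcal{D}}}
\newcommand{\rD}{r_{\mathcal{D}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dia}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Rankin-Selberg regulators and translates of the diagonal]{Rankin-Selberg regulators and unipotent translates of the diagonal}
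\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brunault and Chida on the weak Beilinson conjecture for the Rankin-Selberg product of two newforms, and we remove its hypothesis at the bad primes.
\end{abstract}
\maketitle

\section*{Introduction}

For newforms $f$ and $g$ of weight $2$, Beilinson \cite[\S 6]{Bei85} expressed $L(f\otimes g,2)$ as the regulator of a higher Chow cycle on the square of a modular curve. His cycle is a modular unit placed on the diagonal, together with horizontal and vertical terms which cancel its divisor. Cycles of this kind have since been used by Flach \cite{Flach} and Mildenhall \cite{Mil}, by Bertolini, Darmon and Rotger \cite{BDR}, and by Lei, Loeffler and Zerbes \cite{LLZ}. In higher weight the unit is replaced by an Eisenstein symbol. The regulator of the resulting class on a product of open Kuga-Sato varieties was found by Scholl (unpublished), by Kings, Loeffler and Zerbes \cite{KLZ}, and by Brunault and Chida \cite{BC}. Beilinson's conjecture asks for a class on a \emph{projective} variety. Brunault and Chida obtained one by an analysis of the boundary, and deduced the weak form of the conjecture.

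The purpose of this article is to replace their class by one for which this analysis is unnecessary. We obtain the following statement.

\begin{thm}\label{intro}
Let $f\in S_{k+2}(\Gamma_1(N_f),\chi_f)$ and $g\in S_{\ell+2}(\Gamma_1(N_g),\chi_g)$ be newforms, and let $j$ be an integer with $0\le j\le\min\{k,\ell\}$. In the case $k=\ell=j$, suppose that $\chi_f\chi_g$ is non-trivial. Then $L(f\otimes g,k+\ell+2-j)$ satisfies the weak Beilinson conjecture.
\end{thm}

This contains the main theorem of \cite{BC}, which assumes $\chi_f\chi_g\ne1$ in all cases, and also assumes that a certain product $R_{f,g,N}(j+1)$ of local factors is non-zero.

The idea is easiest to see in weight $2$. Let $\gamma$ be the automorphism $\tau\mapsto\tau+1$ of $X(N)$, and take a modular unit whose zeros and poles are at cusps fixed by $\gamma$. Place it on the diagonal and translate by the powers of $\gamma\times1$. All these translates have the same divisor on $X(N)^2$, so any combination of them with coefficients of sum zero is already a higher Chow cycle. We use the combination $\e$ which, on Fourier expansions, deletes the terms of index not prime to $N$. The regulator then unfolds to $\sum_{(r,N)=1}a_r(f)a_r(g)r^{-2}$. Thus one operator disposes of both the boundary and the bad primes. The argument works in every weight, because the fibre of a Kuga-Sato variety over such a cusp is a union of tori on which $\gamma$ acts by torsion translations.

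This observation replaces the extension argument of \cite[\S\S7--8]{BC}. We need no residue computation on the product, no correction term for $j=0$, and no comparison with N\'eron models in Voevodsky's category. The regulator integral also becomes simpler, since it is evaluated without the functional equation of the Eisenstein series. As in \cite{BC}, we take from the literature Beilinson's theorem on the residues and the regulator of the Eisenstein symbol on a single Kuga-Sato variety.

Several ingredients are borrowed. The maps of Section \ref{construction} and the test form $\Omega$ are those of \cite{BC}; compare \cite{KLZ}. Indexing Eisenstein classes by their residues goes back to \cite{Bei86}. Cancellation of a divisor at a point where several branches meet occurs in \cite{Flach} and \cite{Mil}, and unipotent translates of the diagonal are used in \cite{LLZ} to produce classes over cyclotomic fields. Deleting Fourier coefficients by translations is classical. In weight $2$, the freedom to vary the data at bad primes is present in the adelic treatments \cite{Bei85} and \cite{Sch00}. Our contribution is to combine $\e$ with an Eisenstein class whose residues lie at fixed cusps. No result of \cite{BC} or \cite{KLZ} is used.

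Section \ref{conjecture} states the conjecture and explains how regulators are paired with differential forms. Section \ref{motives} describes the motive of $f\otimes g$ and computes the relevant rational structure. Section \ref{eisenstein} recalls Beilinson's theorem, and Section \ref{construction} defines our class. Its regulator is computed in Section \ref{integral}, after a reminder on $L$-functions in Section \ref{rankin}. The class is extended to the projective variety in Section \ref{boundary}, and Theorem \ref{intro} is deduced in Section \ref{application}.

\section{The weak Beilinson conjecture}\label{conjecture}

Let $S$ be smooth and projective over $\Q$, let $K$ be a number field, and let $M=(S,\pr)$ be a Grothendieck motive which is a direct factor of $h^w(S)\otimes K$. Periods and $L$-functions take values in $K\otimes\C$, and $x\sim y$ means $x\in K^\times y$. Let $F_\infty$ be the $K\otimes\C$-linear involution of $M_B\otimes\C=M_\dR\otimes\C$ induced by complex conjugation on $S(\C)$, and let $M_B^\pm$ be its eigenspaces on $M_B$.

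Fix an integer $n\ge w/2+1$ and put $\epsilon=(-1)^n$. The Deligne cohomology of $M$ has two presentations
\begin{gather}
0\to(2\pi i)^nM_B^{\epsilon}\otimes\R\to(M_\dR/\Fil^n)\otimes\R\to\HD^{w+1}(M,n)\to0,\label{seqD}\\
0\to\Fil^nM_\dR\otimes\R\to(2\pi i)^{n-1}M_B^{-\epsilon}\otimes\R\to\HD^{w+1}(M,n)\to0.\label{seqB}
\end{gather}
They are related by the projection $\pi_{n-1}:\C=\R(n)\oplus\R(n-1)\to\R(n-1)$, which acts on $M_\dR\otimes\R$ as $\frac12(1-\epsilon F_\infty)$. Taking determinants in \eqref{seqD} and \eqref{seqB} gives $K$-structures $\mathcal D$ and $\mathcal B$, respectively, on $\det\HD^{w+1}(M,n)$; see \cite[\S2.3]{DS} or \cite[(2.2)]{Nek}. We write $\rD$ for Beilinson's regulator and $L^*$ for a leading Taylor coefficient.

\begin{conj}[Weak Beilinson conjecture]\label{weak}
Suppose that $L(M,s)$ has no pole at $s=n$. There is a subspace $A\subset\HM^{w+1}(S,\Q(n))$ such that $\pr\rD(A\otimes K)$ is a $K$-structure on $\HD^{w+1}(M,n)$ with determinant
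\[
L(M,n)\cdot\mathcal D=L^*(M^\vee,1-n)\cdot\mathcal B.
\]
\end{conj}

For $n=w/2+1$ one also allows classes of algebraic cycles in $A$, but we shall not need them. The displayed equality of lines is known when $L(M,s)$ has the expected functional equation and $\det M$ is a Tate twist of a Dirichlet motive \cite[(2.2.2)]{Nek}.

We evaluate regulators by means of currents (\cite[\S1]{Jan}, \cite[\S\S5.4--5.5]{BKK}). Let $Z\subset S$ be a divisor with normal crossings, possibly empty, and put $U=S\setminus Z$. Call a smooth form on $S(\C)$ \emph{null on $Z$} if its pull-back to each component of $Z$ is zero. The Deligne cohomology of $U$ is computed by the currents dual to these forms. A class $x\in\HD^{v+1}(U_\C,\R(q))$ is given by a closed current $T'\in\Fil^q$ of degree $v+1$ and an $\R(q-1)$-valued current $T$ of degree $v$ with $dT=\pi_{q-1}T'$. The current $T$ is determined by $x$ up to exact currents and $\pi_{q-1}\Fil^q$.

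Now let $\Omega$ be a closed form of degree $2\dim S-v$ which is null on $Z$, and whose holomorphic and antiholomorphic degrees both exceed $\dim S-q$. It is annihilated by exact currents, by $\Fil^q$ and by $\overline{\Fil^q}$. Hence
\begin{equation}\label{pairing}
\langle x,\Omega\rangle=(2\pi i)^{-\dim S}\,T(\Omega)
\end{equation}
is well defined. This description has the following standard properties (loc.\ cit.).
\begin{enumerate}
\item[(P1)] The pairing is unchanged by restriction to $S\setminus Z'$, if $Z'\supset Z$ is a divisor with normal crossings on which $\Omega$ is null. For $Z=\emptyset$ it is induced by Poincar\'e duality on the middle term of \eqref{seqB}.
\item[(P2)] Let $\iota:S'\to S$ be a morphism of smooth projective varieties such that $\iota^{-1}(Z)$ is a divisor with normal crossings. Then $\langle\iota_*x,\Omega\rangle=\langle x,\iota^*\Omega\rangle$ for classes $x$ on $\iota^{-1}(U)$, and $\iota_*$ commutes with $\rD$.
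\item[(P3)] One can take for $T$ a smooth form $\Phi$ on $U(\C)$ with logarithmic singularities along $Z$, and such representatives are compatible with pull-back. Then $T(\Omega)$ is the absolutely convergent integral $\int_{U(\C)}\Phi\wedge\Omega$.
\end{enumerate}

\section{Modular motives and their periods}\label{motives}

From now on $f,g,j$ are as in Theorem \ref{intro}, and $K$ is the field generated by the Fourier coefficients $a_r(f)$ and $a_r(g)$. Fix a common multiple $N\ge3$ of $N_f$ and $N_g$, and let $\chi$ be the character $\chi_f\chi_g$ modulo $N$. Put
\[
w=k+\ell+2,\qquad n=w-j,\qquad m=k+\ell-2j,
\]
so that $2n-w=m+2$. Our hypothesis is that $\chi\neq1$ if $m=0$.

Let $Y$ be the modular curve over $\Q$ classifying elliptic curves with a basis $(v_1,v_2)$ of the $N$-torsion. Let $X$ be its compactification, and let $E^k$ be the $k$-th fibre power of the universal elliptic curve over $Y$. We denote by $W_k\to X$ Deligne's smooth projective compactification of $E^k$ (\cite{Del69}, \cite{Sch90}). Its boundary has normal crossings, and $W_0=X$.

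The components of $Y(\C)$ are copies of $\Gamma(N)\backslash\h$, indexed by the primitive $N$-th roots of unity $\zeta$. Write $\tau=x+iy$, and let $z$ be the coordinate on $E_\tau=\C/(\Z+\tau\Z)$. In terms of $t=e^{2\pi i\tau/N}$ and $u=e^{2\pi iz}$, the universal triple on the component $\zeta$ is
\[
(\C^\times/t^{N\Z},\,t,\,\zeta).
\]
The same formula defines the Tate curve over $\Q(\mu_N)((t))$, and hence a closed point $\infty$ of $X$.

The group $\GL_2(\Z/N\Z)$ acts on $W_k$ by changing the level structure. We use the elements
\[
\gamma:(v_1,v_2)\mapsto(v_1+v_2,v_2),\qquad
\dia b:(v_1,v_2)\mapsto(bv_1,b^{-1}v_2)\quad(b\in(\Z/N\Z)^\times).
\]
They preserve each component of $Y(\C)$, and $\dia b$ normalizes the group generated by $\gamma$. In coordinates,
\begin{equation}\label{gamma}
\gamma(t,u_1,\dots,u_k)=(\zeta t,u_1,\dots,u_k).
\end{equation}
For a scheme $S$ over $X$, we write $S^\circ$ for the complement of the fibres over all the cusps $\dia b\infty$.

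Let $M(f)$ be Scholl's motive \cite{Sch90}, with coefficients extended to $K$. It has $L$-function $L(f,s)$ and Hodge types $(k+1,0)$ and $(0,k+1)$. The transposed projector cuts out $M(f^*)$, where $f^*$ is the complex conjugate newform. The pairing $(2\pi i)^{-k-1}\int$ is a perfect $K$-valued pairing between their de Rham realizations. We embed both motives in $h^{k+1}(W_k)\otimes K$ by pulling back from level $\Gamma_1(N_f)$ along the isogeny
\[
(E,v_1,v_2)\mapsto(E/\Z N_fv_1,\ v_1).
\]
The choice of degeneracy map does not affect Conjecture \ref{weak}, since algebraic correspondences commute with $\rD$.

This map sends the Tate curve to the pair $(\Gm/t^{N_f\Z},t)$, which is defined over $\Q((t))$. The expansion of $f^*$ at this pair is that of its Atkin-Lehner transform, which is a multiple of $f$. So the $K$-line $\Fil^{k+1}M(f^*)_\dR$ has a generator $\eta_f$ which is given on every component by
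\begin{equation}\label{eta}
\eta_f=\sum_{r\ge1}a_r(f)\,t^r\ \frac{dt}t\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_k}{u_k}.
\end{equation}
It is a holomorphic form of top degree on $W_k$, and $\dia b^*\eta_f=\chi_f(b)^{-1}\eta_f$. Define $\eta_g$ likewise. We denote $F_\infty$ by a bar on forms and classes. Thus $\bar\eta_g$ is obtained from $\eta_g$ by conjugating $t$ and the $u_\nu$, but not the coefficients in $K$. Put
\[
M=M(f)\otimes M(g)=(W_k\times W_\ell,\pr),\qquad\Omega=\eta_f\wedge\bar\eta_g .
\]
The form $\Omega$ on $W_k\times W_\ell$ has type $(k+1,\ell+1)$, and both entries exceed $w-n=j$. So \eqref{pairing} applies to it with $q=n$. Its class is fixed by the transpose of $\pr$, whence $\langle\pr x,\Omega\rangle=\langle x,\Omega\rangle$.

Let $\delta_f$ be the determinant of the comparison map $M(f)_B\otimes\C\to M(f)_\dR\otimes\C$ in rational bases, and let $G$ denote the Gauss sum of the associated primitive character. The motive $\det M(f)$ is the twisted Dirichlet motive with $L$-function $L(\chi_f,s-k-1)$, and so $\delta_f\sim(2\pi i)^{-k-1}G(\chi_f)$ \cite[\S\S6--7]{Del79}. Since $\chi(-1)=(-1)^m$, the classical formula for critical Dirichlet $L$-values gives
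\begin{equation}\label{delta}
(2\pi i)^{2n}\delta_f\delta_g\sim(2\pi i)^{m+2}G(\chi)\sim L(\chi,m+2).
\end{equation}

\begin{lem}\label{period}
The $K\otimes\R$-module $\HD^{w+1}(M,n)$ is free of rank one, and a generator $\mathbf d$ of $\mathcal D$ satisfies $\langle\mathbf d,\Omega\rangle\sim L(\chi,m+2)^{-1}$.
\end{lem}

\begin{proof}
Let $\omega_f$ generate $\Fil^{k+1}M(f)_\dR$, and put $\rho_f=\langle\bar\omega_f,\eta_f\rangle$. Then $\bar\omega_f/\rho_f$ is a rational generator of $M(f)_\dR/\Fil^{k+1}$. Choose $c_f^\pm\in(K\otimes\C)^\times$ so that $c_f^\pm(\omega_f\pm\bar\omega_f)$ generates $M(f)_B^\pm$. Then $\delta_f\sim c_f^+c_f^-\rho_f$. Do the same for $g$, and put $\rho=\rho_f\rho_g$ and $c=c_f^+c_f^-c_g^+c_g^-$.

As $\max\{k,\ell\}+1<n\le w$, we have $\Fil^nM_\dR=K\omega_f\omega_g$. The three terms of \eqref{seqD} therefore have ranks $2$, $3$ and $1$. The determinants of the first two have the rational generators
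\begin{gather*}
(2\pi i)^{2n}c\cdot(\omega_f\omega_g+\epsilon\bar\omega_f\bar\omega_g)\wedge(\bar\omega_f\omega_g+\epsilon\omega_f\bar\omega_g),\\
\rho^{-2}\cdot\bar\omega_f\omega_g\wedge\omega_f\bar\omega_g\wedge\bar\omega_f\bar\omega_g .
\end{gather*}
So we may take for $\mathbf d$ the image of $(2\pi i)^{-2n}c^{-1}\rho^{-2}\,\bar\omega_f\omega_g$. The class $\pi_{n-1}(\bar\omega_f\omega_g)=\frac12(\bar\omega_f\omega_g-\epsilon\omega_f\bar\omega_g)$ pairs with $\Omega$ to $\pm\rho/2$. Hence
\[
\langle\mathbf d,\Omega\rangle\sim\bigl((2\pi i)^{2n}c\rho\bigr)^{-1}\sim\bigl((2\pi i)^{2n}\delta_f\delta_g\bigr)^{-1},
\]
and \eqref{delta} completes the proof.
\end{proof}

\section{Eisenstein symbols with prescribed residues}\label{eisenstein}

For $I\subset\{1,\dots,m\}$, let $dz^I$ be the form obtained from $dz_1\wedge\dots\wedge dz_m$ by conjugating the factors with index in $I$. Let $\Gamma_\infty\subset\Gamma(N)$ be generated by $\tau\mapsto\tau+N$. For $\operatorname{Re}s>-m/2$, define a family of translation-invariant forms on the fibres $E_\tau^m$ by
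\[
\cE(s)=(2\pi i)^m\sum_{\sigma\in\Gamma_\infty\backslash\Gamma(N)}\sigma^*\bigl((4\pi y)^{1+s}\psi\bigr),
\qquad\psi=\sum_I\binom m{|I|}^{-1}dz^I .
\]
Here $\sigma$, with bottom row $(c,d)$, acts by $(\tau,z)\mapsto(\sigma\tau,z/(c\tau+d))$. We use the same formula on every component of $Y(\C)$.

When $m=0$ this is the usual real-analytic Eisenstein series. It has a simple pole at $s=0$ with constant residue. So $(1-\dia b^*)\cE(s)$ is holomorphic at $s=0$, and its Fourier expansions show that it has polynomial growth at the cusps, uniformly for $s$ near $0$.

\begin{thm}[Beilinson; Manin-Drinfeld for $m=0$]\label{symbol}\leavevmode
\begin{enumerate}
\item If $m>0$, there is a class $\xi\in\HM^{m+1}(W_m^\circ,\Q(m+1))$ whose regulator restricts on each smooth fibre to the class of $\cE(0)$ in
\[
\HD^{m+1}(E_\tau^m,\R(m+1))=H^m(E_\tau^m,\R(m)).
\]
\item If $m=0$ and $b\in(\Z/N\Z)^\times$, there is $\xi\in\mathcal O(X^\circ)^\times\otimes\Q=\HM^1(W_0^\circ,\Q(1))$ whose regulator $\log|\xi|$ differs from $\lim_{s\to0}(1-\dia b^*)\cE(s)$ by a locally constant function.
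\end{enumerate}
\end{thm}

In (2) one takes $\xi$ with divisor $2N(\dia b^{-1}\infty-\infty)$; the difference of the two functions is harmonic and bounded. Part (1) is the theorem of \cite[\S\S2--3]{Bei86} for a residue concentrated at $\infty$; see also \cite[\S5]{DS}.

For the reader's convenience, here is how (1) is read off from the usual formulation. On the sign eigenspace of \cite{Sch90}, the boundary map of the localization sequence for $E^m\subset W_m$ sends $\HM^{m+1}(E^m,\Q(m+1))$ to a sum of copies of $\Q$, one for each cusp. The copy at $\infty$ is generated by the symbol $\{u_1,\dots,u_m\}$. The Eisenstein symbols $\mathrm{Eis}^m(\beta)$, for $\beta\in\Q[(\Z/N\Z)^2]$ of degree zero, map onto this sum. Let $\hat\beta$ be the finite Fourier transform of $\beta$, viewed as a function on $E_\tau[N]$. For coprime $c,d$, the residue of $\mathrm{Eis}^m(\beta)$ at the cusp $-d/c$ is a fixed non-zero rational multiple of the Bernoulli sum
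\[
(2\pi i)^{-m-2}\sum_{r\ne0}\hat\beta(rc,rd)\,r^{-m-2}
\]
\cite[\S7]{SS}. On the fibres, its regulator is a non-zero rational multiple of
\[
\frac y\pi\sum_{(c,d)\ne(0,0)}\hat\beta(c,d)\sum_I\binom m{|I|}^{-1}\frac{dz^I}{(c\tau+d)^{m+1-|I|}(c\bar\tau+d)^{1+|I|}}
\]
\cite[\S3]{Den}. Choose $\beta$ with non-zero residue at $\infty$ only. By localization, $\mathrm{Eis}^m(\beta)$ extends over all the other cusps. Collecting the multiples of each primitive vector $(c,d)$ turns the last series into a non-zero rational multiple of $\cE(0)$.

We fix $\xi$ as in Theorem \ref{symbol}. When $m=0$ we choose $b$ with $\chi(b)\ne1$.

\section{Construction of the motivic class}\label{construction}

Put $V=E^{m+j}$, which has dimension $n-1$. Consider the projections $p_0:V\to E^m$, $p_1:V\to E^k$ and $p_2:V\to E^\ell$ given on the fibres by
\begin{gather*}
p_0(z)=(z_1,\dots,z_{k-j},z_{k+1},\dots,z_{m+j}),\\
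p_1(z)=(z_1,\dots,z_k),\qquad p_2(z)=(z_{k-j+1},\dots,z_{m+j}).
\end{gather*}
Thus $p_0$ forgets the $j$ coordinates shared by $p_1$ and $p_2$. By resolution of singularities, $V$ has a smooth projective compactification $\overline V$, with normal crossings boundary, on which these maps extend to morphisms to $W_m$, $W_k$ and $W_\ell$. The extensions are morphisms over $X$. So $p_0$ maps $\overline V^\circ$ to $W_m^\circ$, and
\[
\iota=(p_1,p_2):\overline V^\circ\to W_k^\circ\times W_\ell
\]
is proper. The dimension of its target exceeds that of its source by $j+1$.

Let $\gamma$ act on $W_k\times W_\ell$ through the first factor, and on forms and cohomology by pull-back. Consider the idempotent
\[
\e=\prod_{p\mid N}\Bigl(1-\frac1p\sum_{\nu=0}^{p-1}\gamma^{\nu N/p}\Bigr),
\]
where $p$ runs over primes. It kills every $\gamma$-invariant vector, commutes with the $\dia b$, and is unchanged by $\gamma\mapsto\gamma^{-1}$. By \eqref{gamma}, it deletes from \eqref{eta} exactly the terms with $(r,N)>1$.

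\begin{defn}
We put $\Xi=\e\,\iota_*p_0^*\,\xi\in\HM^{w+1}(W_k^\circ\times W_\ell,\Q(n))$.
\end{defn}

\section{The Rankin-Selberg $L$-function}\label{rankin}

Write $L(M,s)=L(f\otimes g,s)=\prod_pP_p(p^{-s})^{-1}$. By Deligne's bounds and local-global compatibility \cite{Car}, each $P_p$ is a polynomial over $K$ whose inverse roots have absolute value at most $p^{w/2}$. Up to a shift, these are the local factors of Jacquet \cite{Jac}, so $L(M,s)$ has the expected functional equation. It is finite and non-zero at $s=n=(w+m)/2+1$, for every embedding of $K$ in $\C$. Indeed, for $m>0$ the Euler product converges absolutely there. For $m=0$ there is no pole because $g\ne f^*$ \cite{Shi}, and no zero by \cite[Theorem 5.2]{Sha}.

Put
\[
D(s)=\sum_{(r,N)=1}a_r(f)a_r(g)\,r^{-s}.
\]
The identity of Euler factors at the good primes \cite[Lemma 1]{Shi} reads
\[
L(\chi,2s-w)\,D(s)=L(M,s)\prod_{p\mid N}P_p(p^{-s}).
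\]
Since $n>w/2$, each $P_p(p^{-n})$ lies in $K^\times$. Therefore $D(s)$ is holomorphic at $s=n$, and
\begin{equation}\label{Dn}
D(n)\sim L(M,n)\,L(\chi,m+2)^{-1}.
\end{equation}

\section{The regulator integral}\label{integral}

A holomorphic form of top degree pulls back to zero on any divisor. So $\Omega$ is null on $(W_k\setminus E^k)\times W_\ell$, and $\langle\rD(\Xi),\Omega\rangle$ is defined by \eqref{pairing}.

\begin{thm}\label{regulator}
Put $\kappa=1$ if $m>0$, and $\kappa=1-\chi(b)$ if $m=0$. Then
\[
\langle\rD(\Xi),\Omega\rangle=\pm\,\kappa\,\phi(N)\binom m{k-j}^{-1}N^{n-1}\,(n-1)!\ D(n),
\]
where $\phi$ is Euler's function.
\end{thm}

\begin{proof}
Put $\Theta=\iota^*(\e\,\Omega)$. By \eqref{eta},
\[
\Theta=\pm\frac{(2\pi i)^w}{N^2}\,H(\tau)\ d\tau\wedge d\bar\tau\wedge dz_1\wedge\dots\wedge dz_k\wedge d\bar z_{k-j+1}\wedge\dots\wedge d\bar z_{m+j},
\]
where
\[
H(\tau)=\sum_{(r,N)=1}a_r(f)\,t^r\cdot\sum_{r\ge1}a_r(g)\,\bar t^{\,r}.
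\]
Let $\Phi$ represent the regulator of $\xi|_{E^m}$ as in (P3). Restrict $\Xi$ to $E^k\times W_\ell$ by (P1), and apply (P2) to the powers of $\gamma$ and to $\iota$. This gives
\begin{equation}\label{reduction}
\langle\rD(\Xi),\Omega\rangle=(2\pi i)^{1-n}\int_{V(\C)}p_0^*\Phi\wedge\Theta .
\end{equation}
Integrate first along the fibres of $V\to Y$. As $\Theta$ contains $d\tau\wedge d\bar\tau$, only the restrictions of $\Phi$ to the fibres $E_\tau^m$ matter. By Stokes' theorem on the compact fibres, only their cohomology classes matter. These are given by Theorem \ref{symbol}, so we are led to compute
\[
J(s)=(2\pi i)^{1-n}\int_{V(\C)}p_0^*\cE(s)\wedge\Theta\qquad(s>-m/2).
\]

The only term of $\psi$ which survives multiplication by $\Theta$ is the one with $I=\{1,\dots,k-j\}$. We have $\int_{E_\tau}dz\wedge d\bar z=-2iy$ for each of the $n-2$ fibre coordinates, $d\tau\wedge d\bar\tau=-2i\,dx\wedge dy$, and $w+m=2n-2$. Unfolding the sum over $\Gamma_\infty\backslash\Gamma(N)$ on each of the $\phi(N)$ components, we find
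\begin{align*}
J(s)&=\pm\frac{\phi(N)}{N^2}\binom m{k-j}^{-1}\int_0^\infty\!\!\int_0^NH(\tau)\,(4\pi y)^{n+s}\,dx\,\frac{dy}y\\
&=\pm\frac{\phi(N)}{N}\binom m{k-j}^{-1}\sum_{(r,N)=1}a_r(f)a_r(g)\int_0^\infty e^{-4\pi ry/N}(4\pi y)^{n+s}\,\frac{dy}y\\
&=\pm\,\phi(N)\binom m{k-j}^{-1}N^{n+s-1}\,\Gamma(n+s)\,D(n+s).
\end{align*}
These steps are justified by absolute convergence: $y^{w/2+1}H(\tau)$ is bounded, $H$ decays exponentially as $y\to\infty$, and $n+s>w/2+1$.

If $m>0$, then \eqref{reduction} equals $J(0)$ and we are done. Suppose $m=0$. We have $\dia b^*\Theta=\chi(b)^{-1}\Theta$ with $\chi(b)\ne1$. So $\Theta$ has integral zero on each component of $V(\C)$, and the locally constant function in Theorem \ref{symbol}(2) contributes nothing. By dominated convergence and the change of variables $\dia b$, the expression \eqref{reduction} equals $\lim_{s\to0^+}(1-\chi(b))J(s)$.
\end{proof}

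\section{Extension to the boundary}\label{boundary}

\begin{prop}\label{extension}
Every class in $\e\,\HM^{w+1}(W_k^\circ\times W_\ell,\Q(n))$ is the restriction of a class in $\HM^{w+1}(W_k\times W_\ell,\Q(n))$.
\end{prop}

The proof rests on the following description of $Z=W_k\setminus W_k^\circ$. Put $F=\Q(\mu_N)$.

\begin{lem}\label{tori}
The reduced scheme $Z$ has a finite filtration by $\gamma$-stable closed subsets whose successive differences are split tori over $F$. On each of these tori, $\gamma$ is a translation by a point of finite order.
\end{lem}

\begin{proof}[Proof of Lemma \ref{tori}]
Since the $\dia b$ normalize the group generated by $\gamma$, it is enough to treat the fibre over $\infty$. Recall the construction of the Tate curve \cite[VII.1]{DR}. The completion of $W_1$ along this fibre is obtained by gluing the $t$-adic completions of the planes
\[
\operatorname{Spec}F[u/t^{\nu},\,t^{\nu+1}/u]\qquad(\nu\in\Z)
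\]
and dividing by $u\mapsto t^Nu$. The $k$-fold fibre products of these planes over $F[t]$ are toric varieties for the torus $\mathbb T$ with coordinates $(t,u_1,\dots,u_k)$. In these charts Deligne's desingularization blows up monomial ideals (\cite[\S5]{Del69}, \cite[\S\S2--3]{Sch90}), so it is again toric.

The gluing maps are monomial, and the substitutions $u_\nu\mapsto t^Nu_\nu$ permute the $\mathbb T$-orbits over $t=0$ freely. Hence the fibre of $W_k$ over $\infty$ is a finite union of $\mathbb T$-orbits, which we order by dimension. Each orbit is a split torus. By \eqref{gamma}, $\gamma$ acts on it as the element $(\zeta,1,\dots,1)\in\mathbb T(F)$, which has finite order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
We use higher Chow groups with rational coefficients and their localization sequences \cite{Blo}. These sequences are $\gamma$-equivariant, and they stay exact after applying the idempotent $\e$.

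Let $O$ be one of the tori in Lemma \ref{tori}. The motivic cohomology of $O\times W_\ell$ is generated, as an algebra over that of $(W_\ell)_F$, by the classes of the coordinates of $O$ in $\mathcal O(O)^\times\otimes\Q$. The automorphism $\gamma$ multiplies each coordinate by a root of unity, so it fixes these classes. Thus $\e$ kills all the higher Chow groups of $O\times W_\ell$. By induction along the filtration, it kills those of $Z\times W_\ell$. The localization sequence for $Z\times W_\ell\subset W_k\times W_\ell$ now shows that restriction to $W_k^\circ\times W_\ell$ is an isomorphism on the images of $\e$.
\end{proof}

\section{Application to the weak Beilinson conjecture}\label{application}

\begin{thm}\label{main}
Let $f,g,j$ be as in Theorem \ref{intro}, and let $N\ge3$ be any common multiple of $N_f$ and $N_g$. There is a class
\[
\alpha\in\HM^{k+\ell+3}(W_k\times W_\ell,\Q(k+\ell+2-j))
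\]
such that $\pr\rD(\alpha)$ is a basis of $\HD^{k+\ell+3}(M,k+\ell+2-j)$ over $K\otimes\R$, and
\[
K\cdot\pr\rD(\alpha)=L(f\otimes g,k+\ell+2-j)\cdot\mathcal D=L^*(f^*\otimes g^*,j+1)\cdot\mathcal B .
\]
\end{thm}

\begin{proof}
By Proposition \ref{extension}, $\Xi$ is the restriction of a class $\alpha$ on $W_k\times W_\ell$. Using in turn (P1), Theorem \ref{regulator}, \eqref{Dn} and Lemma \ref{period}, we get
\[
\langle\pr\rD(\alpha),\Omega\rangle=\langle\rD(\Xi),\Omega\rangle\sim D(n)\sim\frac{L(M,n)}{L(\chi,m+2)}\sim L(M,n)\,\langle\mathbf d,\Omega\rangle .
\]
The module $\HD^{w+1}(M,n)$ is free on $\mathbf d$, and $\langle\mathbf d,\Omega\rangle$ is invertible. Hence $\pr\rD(\alpha)\sim L(M,n)\,\mathbf d$. This is a basis, because $L(M,n)$ is invertible by Section \ref{rankin}.

The second equality is the compatibility with the functional equation recalled after Conjecture \ref{weak}. It applies because $\det M=(\det M(f)\otimes\det M(g))^{\otimes2}$ is a Tate twist of a Dirichlet motive, and $M^\vee=(M(f^*)\otimes M(g^*))(w)$.
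\end{proof}

Taking $A=\Q\alpha$ in Conjecture \ref{weak} proves Theorem \ref{intro}.

\begin{rem}
\begin{enumerate}
\item In \cite[Remark 9.3]{BC} there is a pair of newforms of weight $8$ and levels $39$ and $3$ for which $R_{f,g,39}(j+1)$ vanishes at $j=6$. Theorem \ref{main} covers this pair. The vanishing is thus a feature of the class used there, and not an obstruction to the conjecture.
\item As in \cite{BC}, the weak conjecture does not require $\alpha$ to lie in the integral part of motivic cohomology, and we make no claim that it does.
\end{enumerate}
\end{rem}

\end{document}
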